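\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{{\mathbb C}{\mathbb P}}
\newcommand{\dd}{\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[lem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title{Tropical rays and undecidability of Lagrangian embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper shows that for $n\ge5$ no algorithm can tell which closed
$n$-manifolds occur as Lagrangian submanifolds of $\C^n$, or of $\cp^n$.

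To each word in the generators of a fixed group we associate a closed
manifold. If the word is non-trivial, the manifold is aspherical and is
excluded by the theorem of Fukaya and Irie. If the word is trivial, the
manifold embeds. The embedding is assembled from the Lagrangian lift of a
tropical ray, one handle, and an Eliashberg--Murphy cap.
\end{abstract}
\maketitle

\section{Some background material}
\subsection{Lagrangian immersions}
We equip $\C^n$ with $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ and
$\omega=d\lambda$. The {\em Liouville class} of a Lagrangian immersion
$\nu:L\to\C^n$ is $[\nu^*\lambda]\in H^1(L;\R)$. The immersion is
{\em exact} if this class is zero.

The differential of a Lagrangian, or just totally real, immersion
trivializes $TL\otimes\C$. By the Gromov--Lees $h$-principle, every
homotopy class of trivializations comes from an exact Lagrangian
immersion. The same holds relative to an exact Lagrangian immersion
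given near $\dd L$, see \cite{EMi}.

For a self-transverse immersion $\nu$ of a connected oriented
$n$-manifold to an oriented $2n$-manifold, let $I(\nu)$ be the number of
double points. It is counted with signs for even $n$, and modulo 2 for
odd $n$. If $L$ is closed and the target is $\C^n$, then $I(\nu)$ is a
regular homotopy invariant. So for a totally real immersion it depends
only on the homotopy class of the trivialization. If moreover $n$ is even,
then $I(\nu)=\pm\chi(L)/2$, since the normal bundle is isomorphic to $TL$.

\subsection{Tropical edges and their Lagrangian lifts}\label{s-trop}
Let $\Delta\subset\R^n$ be a Delzant polyhedral domain, and $M_\Delta$ be
the corresponding symplectic toric variety. Mikhalkin \cite{Mi} lifts
tropical curves in $\Delta$ to Lagrangian submanifolds of $M_\Delta$. An
edge is lifted to a family of $(n-1)$-tori, conormal to the edge, in the
fibers of the moment map.

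An edge may end on a face of codimension 2, having tropical intersection
number 1 with both adjacent facets. Such an end is called a
{\em bissectrice point}, and over it the lift closes up smoothly as
$D^2\times(S^1)^{n-2}$. A parallel displacement of an edge changes the
Liouville class of its lift. We use these two features for a single ray,
whose lift is written out in subsection \ref{s-ray}.

\subsection{Loose Legendrians and caps}\label{s-loose}
The jet space $J^1B$ carries the contact form $dh-y\cdot dx$, where $x\in B$.
A Legendrian arc in $J^1\R$ is {\em stabilized} if its front has one cusp
and one transverse crossing, and the arc has one Reeb chord.

A connected Legendrian $\Lambda$ of dimension at least 2 is {\em loose}
\cite{Mu} if it has a chart in which it is the product of a stabilized arc
and the zero section in $\{|q|<\rho,|p|<\rho\}\subset T^*\R^k$. Here $\rho$
must be large compared to the length of the chord. The rescaling
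$(q,p)\mapsto(Rq,p/R)$ shows that the full cotangent bundle of any ball
contains such sets with arbitrary $\rho$. So $\Lambda$ is loose if, in an
open set of the form $J^1(r,\infty)\times T^*B$ with $\dim B>0$, it is the
product of a stabilized arc and the zero section.

An exact symplectic manifold $(X,\lambda)$ has a {\em negative end} if a
part of it, cut off by a hypersurface, is identified with the negative
half of a symplectization. A proper Lagrangian immersion is
{\em cylindrical at $-\infty$} if far in this end it is the cylinder over
an embedded Legendrian.

\begin{thm}[Eliashberg--Murphy {\cite[Theorem 2.3]{EM}}]\label{t-EM}
Let $(X,\lambda)$ be a simply connected exact symplectic $2n$-manifold with
a negative end, $n>3$. Let $\nu$ be an exact self-transverse Lagrangian
immersion of a connected manifold to $X$, with finitely many double
points, cylindrical at $-\infty$ over a connected loose Legendrian. If
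$I(\nu)=0$, then a compactly supported Hamiltonian regular homotopy
connects $\nu$ to an embedding.
\end{thm}

\section{Main result}
Let us call a symplectic toric variety $M_\Delta$ {\em admissible} if
$\Delta$ has a vertex and $c_1(M_\Delta)$ does not take the value 1 on
$H_2(M_\Delta;\Z)$. The spaces $\C^n$, $\cp^n$ and $(\cp^1)^n$ are
admissible.

\begin{theorem}\label{main}
Let $n\ge5$. There are a finitely presented group $G$ with unsolvable word
problem and an algorithm which, given a word $w$ in the generators of $G$,
produces a finite simplicial complex homeomorphic to a closed connected
smooth $n$-manifold $L_w$ with the following properties.
\begin{itemize}
\item[(i)] For every $w$ the manifold $L_w$ is stably parallelizable,
has $b_1(L_w)>0$, and admits a totally real embedding to $\C^n$.
\item[(ii)] If $w=1$ in $G$, then $L_w$ admits a Lagrangian embedding to
$\C^n$, and hence to every symplectic $2n$-manifold.
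\item[(iii)] If $w\ne1$ in $G$, then no closed Lagrangian submanifold of an
admissible $2n$-dimensional toric variety is homotopy equivalent to $L_w$.
\end{itemize}
\end{theorem}

\begin{coro}\label{c-main}
Let $n\ge5$, and let $X$ be $\C^n$, $\cp^n$, or any other admissible toric
variety of dimension $2n$. No algorithm decides whether a triangulated
closed $n$-manifold is homeomorphic to a Lagrangian submanifold of $X$.
The same is true with ``homotopy equivalent'' in place of ``homeomorphic''.
\end{coro}

Indeed, such an algorithm applied to $L_w$ would solve the word problem in
$G$. By (i), the difficulty is not caused by differential topology.

Theorem \ref{main} is proved in section \ref{s-words}. Part (ii) rests on
the following criterion, proved in section \ref{s-proof}. The
{\em double} of a manifold $\Omega$ is the union of two copies of $\Omega$
along $\dd\Omega$.

\begin{theorem}\label{crit}
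Let $\Omega$ be a compact connected parallelizable $n$-manifold with
$\dd\Omega\ne\emptyset$ and $\chi(\Omega)=0$, $n\ge5$. Suppose that
$T\subset\Int\Omega$ is an $(n-2)$-torus with trivial normal bundle such that
\begin{itemize}
\item[(a)] the restriction $H^1(\Omega;\Z)\to H^1(T;\Z)$ is onto;
\item[(b)] the meridian of $T$ is contractible in $\Omega\sm T$.
\end{itemize}
Then the double of $\Omega$ admits a Lagrangian embedding to $\C^n$.
\end{theorem}

\begin{rmk}
Which closed manifolds are Lagrangian in $\C^n$ is a classical problem, see
the surveys \cite{ALP}, \cite{Bi}, \cite{La}. Gromov \cite{Gr} proved that
$b_1>0$ is necessary. Fukaya \cite{Fu} and Irie \cite{Ir} found a strong
restriction in the aspherical case, and Li \cite{Li1}, \cite{Li2} has
recently obtained restrictions beyond it, in particular for
even-dimensional connected sums of aspherical spin manifolds. The general
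existence results produce a circle factor \cite{ALP} or summands that are
sphere bundles over a circle \cite{Po}, \cite{EEMS}.

Corollary \ref{c-main} shows that for $n\ge5$ no computable criterion can
close the gap between restrictions and constructions. We are not aware of
earlier undecidability results for this problem. For the homeomorphism
problem they go back to Markov \cite{Ma}, and for symplectomorphisms of
Liouville manifolds they are due to Seidel \cite{Se} and McLean \cite{Mc}.
\end{rmk}

\begin{rmk}
Several ingredients of Theorem \ref{crit} come from earlier work. The
lifts of the rays in subsection \ref{s-ray} are the Harvey--Lawson cone
and its smoothing \cite{HL}. Gluing in such a smoothing with the help of a
global closed 1-form is familiar from Joyce's work \cite{Jo}. Dimitroglou
Rizell and Golovko \cite{DG} drew the front of the link of this cone and
found an exact cobordism from it to a loose sphere. Lemmas \ref{l-link}
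and \ref{l-W} are explicit versions of their results. The additional point
is that over a parameter space of positive dimension a single handle
already makes the whole family loose. Closed Lagrangians were first
obtained by capping off a loose end in \cite{EEMS}.
\end{rmk}

\section{Three-dimensional examples}
\subsection{Example: a ray moved off the vertex of the octant}\label{s-ray}
The octant $\R^3_{\ge0}$ is the image of $\C^3$ under
$(|z_1|^2,|z_2|^2,|z_3|^2)$, a multiple of the moment map. For $\delta\ge0$
consider the ray from $(0,0,\delta)$ in the direction $(1,1,1)$. Its lift is
\[
S_\delta=\{|z_1|^2=|z_2|^2=|z_3|^2-\delta,\ z_1z_2z_3\in\R_{\ge0}\}.
\]
If $\delta>0$, the ray ends at a bissectrice point and $S_\delta$ is a
smooth solid torus. If $\delta=0$, it ends at the vertex and $S_0$ is a
cone over a 2-torus.

Take unitary coordinates $(u,z)\in\C^2\times\C$ with
$z_{1,2}=(u_1\pm iu_2)/\sqrt2$ and $z_3=z$. Then $S_\delta$ is parametrized by
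\begin{equation}\label{e-S}
(t,v)\mapsto\Big(e^{-it}v,\ \sqrt{\delta+|v|^2/2}\;e^{2it}\Big),
\end{equation}
where $(t,v)\in\R\times\R^2$ is taken modulo $(t,v)\sim(t+\pi,-v)$.
The pull-back of $\lambda$ is $\delta\,dt$. The group $SO(2)$ acts by
rotating $u$ and $v$, and its orbits in $S_\delta$ are the meridians.

The Cayley transform
\begin{equation}\label{e-cayley}
x+iy=\frac u{1+z},\qquad h=\frac{x\cdot y}2-\frac14\Im\frac{1-z}{1+z}
\end{equation}
is an $SO(2)$-equivariant contactomorphism
$S^5\sm\{(0,-1)\}\to J^1\R^2$ preserving the coorientation. It identifies the
complement of a closed ray in $\C^3$ with $\R_{>0}\times J^1\R^2$, so that
$\lambda=s(dh-y\cdot dx)$, $s\in\R_{>0}$. Thus the link $S_0\cap S^5$
becomes a Legendrian torus in $J^1\R^2$.

\subsection{Example: a family of fronts}\label{s-front}
Consider the 3-manifold
\[
\Pi=\{(v,\xi,\eta)\in\R^2\times\R\times\R\ |\ 4\xi^2|v|^2+\eta^2=1\}/\pm1.
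\]
Put $g=3\xi|v|^2-\xi^3$. The following functions are well defined on $\Pi$:
\begin{gather*}
x=2\xi v,\qquad c=|v|^2-\xi^2,\qquad f=\eta^3g,\\
y=\tfrac32\eta^3v-3\eta gx,\qquad \sigma=\tfrac32\eta^3\xi.
\end{gather*}
We use only the compact part $|c|\le\frac12$ of $\Pi$. Since
$dg=\frac32(v\cdot dx+\xi\,dc)$ and $\eta\,d\eta=-x\cdot dx$, we have
\begin{equation}\label{e-df}
df=y\cdot dx+\sigma\,dc.
\end{equation}
So $(x,y,f)$ maps each regular level of $c$ to a Legendrian
$\Lambda_c\subset J^1\R^2$. As $c+i|x|=(|v|+i|\xi|)^2$, its front is
\begin{equation}\label{e-front}
h=\pm(1-|x|^2)^{3/2}\,\Im(c+i|x|)^{3/2}.
\end{equation}
We shall also use the identities
\begin{equation}\label{e-y}
y=\tfrac32\eta(\eta^2-4g\xi)\,v,\qquad \eta^2-4g\xi=1-16c\xi^2-12\xi^4.
\end{equation}

\begin{lem}\label{l-Pi}
The following holds for $|c|\le\frac12$.
\begin{itemize}
\item[(a)] The only critical point of $c$ is $v=0$, $\xi=0$.
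\item[(b)] The map $(x,c,y,\sigma)$ is an immersion.
\item[(c)] There is $\kappa>0$ such that $\sigma\ne0$ and
$f/\sigma\ge\kappa$ wherever $\eta^2=4g\xi$.
\end{itemize}
\end{lem}
\begin{proof}
Where $\eta\ne0$ we take $\eta>0$ and use $(v,\xi)$ as coordinates. Near
$\eta=0$ we have $x\ne0$, and $(c,x/|x|,\eta)$ are coordinates. This gives (a).

If $\eta=0$, then $g\ne0$. Otherwise $\xi^2=3|v|^2$ and $4\xi^2|v|^2=1$,
which forces $c=-1/\sqrt3$.

By \eqref{e-df}, for (b) we may add $f$ to the list of functions. Where
$\eta>0$, the functions $\eta$, $\xi$, $g$, $v$ are successively recovered as
smooth functions of $x,\sigma,f,y$. At $\eta=0$ we have
$\dd_\eta(x\cdot y)=-3g\ne0$. This proves (b).

On the compact set $\eta^2=4g\xi$ we have $\xi\ne0$ by \eqref{e-y}, and
$\eta\ne0$ since $g\neq 0$ where $\eta=0$. There
$f/\sigma=\eta^2/(6\xi^2)>0$.
\end{proof}

\subsection{The link of the cone}
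\begin{lem}\label{l-link}
The link of $S_0$ is isotopic to $\Lambda_{1/2}$ through $SO(2)$-invariant
embedded Legendrian tori in $J^1\R^2$.
\end{lem}
\begin{proof}
Let $K\subset J^1\R$ be a Legendrian knot which avoids the axis $x=y=0$ and
is invariant under $(x,y,h)\mapsto(-x,-y,h)$. Rotating it gives the
embedded Legendrian torus
$\{(xe,ye,h)\ |\ (x,y,h)\in K,\ e\in S^1\subset\R^2\}$.
Both tori in the lemma are of this form, with curves $K_0$, $K_1$ given by
the same formulas for $v\in\R$. We claim that the projections
$\gamma_0,\gamma_1$ of these curves to the $(x,y)$-plane are immersed, wind
once around the origin, and have exactly two double points, both
transverse.

By \eqref{e-S} and \eqref{e-cayley}, $1/\gamma_0$ is a multiple of
$F(t)=e^{it}+be^{3it}$, where $b=1/\sqrt3$. This curve is immersed and winds
once around $0$. For $t\ne t'$ the equation $F(t)=F(t')$ reads
\[
e^{i(t+t')}\big(1+2\cos(t-t')\big)=-\sqrt3 .
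\]
So $t'=\pi-t$ and $\cos2t=(1-\sqrt3)/2$, which gives two double points. At
each of them the two branches are mirror images in the imaginary axis. They
are transverse, since $\Re F=\cos t\,(1-b+2b\cos2t)$ has a simple zero
there, and $\Im F'=-2\cos t\ne0$.

On $K_1$ we may take $v=\sqrt{1/2+\xi^2}$. Then $(\xi,\eta)$ runs over a
closed curve, $x=2\xi v$ increases with $\xi$, and
$y=\frac32\eta v(1-8\xi^2-12\xi^4)$. The last factor has two simple zeros,
both with $\eta\ne0$. The curve meets $x=0$ twice, on opposite sides of
the origin. The claim follows.

Consider the images of $\gamma_0,\gamma_1$ in $\R^2/\pm1$. Each is a closed
curve with one double point and with zero signed area, so it is a figure
eight. The origin lies in one of its lobes. Hence there is a compactly
supported diffeomorphism of $\R^2/\pm1$, identical near the origin, taking
one figure eight to the other. Lift it to an odd diffeomorphism $\psi$ of
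$\R^2$, so that $\psi(\gamma_0)=\gamma_1$.

The curve $\gamma_0$ has zero signed area for each of the forms
$\omega_\tau=(1-\tau)\omega+\tau\psi^*\omega$. By Moser's argument there is a
path of odd diffeomorphisms $\phi_\tau$ with $\phi_0=\operatorname{id}$ and
$\phi_\tau^*\omega=\omega_\tau$. The odd symplectomorphism $\psi\phi_1^{-1}$ is
joined through odd symplectomorphisms to its linear part, by rescaling, and
thus to the identity. So $\gamma_0$ is joined to $\gamma_1$ by a path of
curves of zero signed area, each being the image of $\gamma_0$ under an odd
diffeomorphism.

The Legendrian lifts of these curves are closed and invariant, and they
avoid the axis. They are embedded, since the difference of heights at a
double point is the area of an outer lobe. A lift is unique up to a
translation in $h$. It remains to rotate this isotopy.
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{s-proof}
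Let $Z=(\R/10\Z)^{n-3}$, with coordinates $q$ and dual coordinates $p$. The
product $\R^3\times Z$ is diffeomorphic to an open subset of $\R^n$. Passing
to cotangent bundles, we view
\[
E=\C^3\times T^*Z
\]
as an open subset of $\C^n$. We write $Z$ also for $\{0\}\times Z\subset E$.

The Liouville flow of $\lambda_E=\lambda_{\C^3}-p\cdot dq$ contracts $E$ to
$Z$ in negative time. So $E\sm Z$ is the symplectization of a closed
contact manifold $Y$. By \eqref{e-cayley}, $Y$ contains $J^1(\R^2\times Z)$ as
an open set, over which
\[
\lambda_E=s(dh-y\cdot dx-p'\cdot dq),\qquad p'=p/s.
\]
The forms $\lambda_E$ and $\lambda$ differ by an exact form, as both vanish
on $Z$. Adding an exact form to $\lambda$, we make it equal to $\lambda_E$ near
$Z$. This turns $X=\C^n\sm Z$ into a simply connected exact symplectic
manifold with a negative end.

\begin{lem}\label{l-W}
There is an $SO(2)$-invariant embedded exact Lagrangian cobordism
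$W\subset E\sm Z$ from $\Lambda_{1/2}\times Z$ (for small $s$) to a connected
loose Legendrian $\Lambda'\subset Y$ (for large $s$). The function $s|_W$ has
a single critical point. It is non-degenerate of index 2, and $SO(2)$
rotates the two negative directions and fixes the others.
\end{lem}
\begin{proof}
Choose a non-decreasing function $\alpha:\R\to[-\frac12,\frac12]$ with
$\alpha(r)=r$ near $0$, and $\alpha(r)=\pm\frac12$ for $\pm r\ge1$. Choose a
non-decreasing function $\beta(s)$ equal to $-1$ for $s\le1$ and to $2$ for
large $s$, with $\beta'>0$ where $\beta=0$. Put
\[
k(s,q)=\alpha(|q|^2-\beta(s))
\]
for $|q|\le2$, and $k=\frac12$ for all other $q\in Z$. Then $0$ is a regular
value of $k$, and $k_s\le0$. Letting $\beta$ vary slowly with $\log s$, we
ensure that $s|k_s|<\kappa$, with $\kappa$ from Lemma \ref{l-Pi}.

By Lemma \ref{l-Pi}(a), the set
\[
W=\{(a,s,q)\in\Pi\times\R_{>0}\times Z\ |\ c(a)=k(s,q)\}
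\]
is a smooth $n$-manifold. Map it to $E\sm Z$ by the functions $s,q,x,y$ and
\[
p'=\sigma k_q,\qquad h=f+s\sigma k_s.
\]
By \eqref{e-df}, the pull-back of $\lambda_E$ is $d(sh-sf)$. The map is
proper, and it is cylindrical where $\beta$ is constant.

{\em The map is an immersion.} A vector in the kernel of its differential
is tangent to $\Pi$. It is annihilated by $dx$, $dy$, $dc$, and so by $df$. Let
$\dot\sigma$ be the value of $d\sigma$ on it. If $dk\ne0$, then the formulas for
$p'$ and $h$ give $\dot\sigma=0$. If $dk=0$, then $c\ne0$, so $dc\ne0$ on $\Pi$.
Contracting the identity $dy\wedge dx+d\sigma\wedge dc=0$ with our vector, we
again get $\dot\sigma=0$. The vector is zero by Lemma \ref{l-Pi}(b).

{\em The map is injective.} Suppose that $(a,s,q)$ and $(a',s,q)$, $a\ne a'$,
have the same image. Then $x$ and $c$ agree at $a$ and $a'$. If $x=0$ and
$c>0$, then $\xi=0$, and for $\eta=1$ we have $y=\frac32v$, so $a=a'$.

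In all other cases $a=(v,\xi,\eta)$ and $a'=(-v,-\xi,\eta)$, where $\eta>0$ and
$(v,\xi)\ne0$. The functions $y,\sigma,f$ have opposite values at $a$ and $a'$.
Hence
\[
y=0,\qquad f+s\sigma k_s=0.
\]
By \eqref{e-y}, either $v=0$ or $\eta^2=4g\xi$. In the first case
$f+s\sigma k_s=-\xi(\xi^2-\frac32sk_s)\ne0$. In the second case
$f+s\sigma k_s=\sigma(f/\sigma+sk_s)\ne0$ by Lemma \ref{l-Pi}(c). Both are
contradictions.

{\em The critical point.} At a critical point of $s|_W$ we have $dc=0$ on
$\Pi$ and $k_q=0$. This means $v=0$, $\xi=0$, $q=0$, $\beta(s)=0$. Near this
point $W$ is given by
\[
\beta(s)=|q|^2+\xi^2-|v|^2,
\]
as required. In particular $\Lambda'$ is obtained from the torus
$\Lambda_{1/2}\times Z$ by surgery on a circle, so it is connected.

{\em Looseness.} For large $s$ and $q\in B=\{|q|<1\}$ we have $k=-\frac12$. In
polar coordinates on the $x$-plane, with $r=|x|$,
\[
J^1(\{r>\tfrac12\}\times B)=J^1(\tfrac12,\infty)\times T^*(S^1\times B).
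\]
In this open set $\Lambda'$ is the product of the zero section and the arc
with front \eqref{e-front} for $c=-\frac12$. Along a branch of this front
$r$ increases with $\xi^2$. There is a crossing at $\xi^2=\frac34$, that is
$r=\sqrt3/2$, and a cusp at $\xi^2=(1+\sqrt5)/4$, that is $r=1$. Reeb chords
are the zeros of $y$ with $r<1$. By \eqref{e-y} there is exactly one, at
$\xi^2=(2+\sqrt7)/6$, between the crossing and the cusp. In particular the
crossing is transverse. So the arc is stabilized, and $\Lambda'$ is loose by
subsection \ref{s-loose}.
\end{proof}

Extend the isotopy of Lemma \ref{l-link} to an invariant contact isotopy
of $S^5$. Lift it to $\C^3\sm\{0\}$, and cut off its Hamiltonian near the
origin. The image of $S_0$ under the resulting diffeomorphism equals $S_0$
near the origin, and equals the cone over $\Lambda_{1/2}$ at infinity.
Multiply it by $Z$, rescale, and continue it by $W$. We get a subset
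$V_0\subset E$ such that
\begin{itemize}
\item $V_0$ coincides with $S_0\times Z$ near $Z$;
\item $V_0\sm Z$ is an embedded exact Lagrangian;
\item $V_0$ coincides with the cone over $\Lambda'$ outside a compact set.
\end{itemize}
The Liouville flow preserves these properties and moves the compact set
arbitrarily close to $Z$.

Fix a small compact neighborhood $U$ of $Z$ whose boundary is transverse to
the Liouville flow, and assume that $V_0$ is conical near $\dd U$ and outside
$U$. Near $Z$, replace $\delta=0$ in \eqref{e-S} by a small multiple of a
cut-off function of $|v|$, equal to $1$ near $v=0$. This turns $V_0\cap U$ into
a smooth compact totally real submanifold $V\subset\C^n$. It contains the
torus $T_V=\{v=0\}\times Z=S^1\times Z$.

\begin{lem}\label{l-V}
The manifold $V$ is obtained from $T_V\times D^2$ by attaching a 2-handle
along a meridian. The 2-sphere formed by the meridian disk and the core of
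the handle has trivial normal bundle.
\end{lem}
\begin{proof}
Apply Morse theory to Lemma \ref{l-W}, with an invariant gradient field.
The handle is attached along a free $SO(2)$-orbit, that is a meridian, with
an invariant framing. The meridian disk has the invariant normal framing
$(\dd_t,\dd_q)$. Two invariant framings of a free orbit differ by a constant
matrix.
\end{proof}

The next lemma moves the tropical ray off the vertex inside a closed
singular Lagrangian.

\begin{lem}\label{l-move}
Let $L$ be a closed $n$-manifold, and $T=S^1\times Z\subset L$. Let
$\nu:L\sm T\to X$ be a proper Lagrangian embedding, given near $T$ by the
product of \eqref{e-S} for $\delta=0$ with the zero section $Z$. If the class
$[dt]\in H^1(T;\R)$ extends to $L$, then $L$ admits a Lagrangian embedding
to $\C^n$.
\end{lem}
\begin{proof}
Choose $\epsilon>0$ so that in the $5\epsilon$-neighborhood of $Z$ the image of
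$\nu$ is $(S_0\sm\{0\})\times Z$. Let $L'$ be the part of the image outside the
$\epsilon$-neighborhood, and $A\subset L'$ be its part at distance between
$\epsilon$ and $4\epsilon$ from $Z$. Fix a Weinstein neighborhood of $L'$, and a
closed 1-form $\theta$ on $L$ extending the class $[dt]$.

As $\delta\to0$, the Lagrangians $S_\delta\times Z$ converge smoothly to
$S_0\times Z$ away from $Z$. So over $A$ they are graphs of closed 1-forms
$\theta_\delta\to0$. Comparing Liouville classes, we get
$[\theta_\delta]=\delta[dt]$, for the appropriate sign convention in the
Weinstein neighborhood. Hence $\theta_\delta=\delta\theta+d\phi_\delta$ on $A$,
with $\phi_\delta\to0$ in $C^\infty$.

Let $\rho$ be a function on $L'$ equal to $1$ at distance less than $2\epsilon$
from $Z$, and to $0$ at distance greater than $3\epsilon$. The graph of
$\delta\theta+d(\rho\phi_\delta)$ is a Lagrangian close to $L'$. Near $\dd L'$ it
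coincides with $S_\delta\times Z$. Together with the part of $S_\delta\times Z$
near $Z$, it forms an embedded Lagrangian diffeomorphic to $L$, once
$\delta>0$ is small.
\end{proof}

\begin{lem}\label{l-double}
Let $\Omega$ be a compact connected oriented $n$-manifold with
$\dd\Omega\ne\emptyset$ and $\chi(\Omega)=0$, and let $\tau$ be a trivialization
of $T\Omega\otimes\C$. The double $L$ of $\Omega$ has a Lagrangian immersion
$\nu_0:L\to\C^n$ with $I(\nu_0)=0$, whose trivialization over the first copy
of $\Int\Omega$ is homotopic to $\tau$.
\end{lem}
\begin{proof}
Realize $\tau$ by a self-transverse Lagrangian immersion $\nu$ of $\Omega$
with double points in the interior. Extend it to a symplectic immersion of
a neighborhood of the zero section of $T^*\Omega$. Let $\rho\ge0$ be a Morse
function on $\Omega$ which vanishes exactly on $\dd\Omega$, and has $d\rho\ne0$
there. Write $L=\{(a,\eta)\in\Omega\times\R\ |\ \eta^2=\rho(a)\}$, and define
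$\nu_0$ by
\[
(a,\eta)\mapsto\epsilon\eta\,d\rho(a)\in T_a^*\Omega
\]
for small $\epsilon>0$. This is a Lagrangian immersion with the required
trivialization. It has one double point for each critical point of $\rho$,
and four for each double point of $\nu$. So their number is congruent to
$\chi(\Omega)=0$ modulo 2, which settles the case of odd $n$. For even $n$ we
have $I(\nu_0)=\pm\chi(L)/2=\pm\chi(\Omega)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $L$ be the double of $\Omega$. By (b) and general position, a meridian of
$T$ bounds an embedded disk in $\Int\Omega$ outside a tubular neighborhood of
$T$. Here we use $n\ge5$. This gives an embedded 2-sphere meeting $T$
transversally in one point. Its normal bundle is stably trivial of rank
$n-2\ge3$, hence trivial. A 2-handle attached along a meridian has two
possible framings, which are distinguished by the normal bundle of this
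sphere. So by Lemma \ref{l-V} we may identify a neighborhood of the union of
$T$ and the sphere with $V$, so that $T=T_V$.

Let $\tau_V$ be the trivialization of $TV\otimes\C$ given by $V\subset\C^n$, and
$\tau$ be any trivialization of $T\Omega\otimes\C$. Over $T$ they differ by a
map $T\to GL_n(\C)$. By (a), there is a map $\Omega\to T$ whose restriction to
$T$ is homotopic to the identity. Using it we correct $\tau$, so that it is
homotopic to $\tau_V$ over $T$. As $V\simeq T\vee S^2$ and
$\pi_2(GL_n(\C))=0$, it is then homotopic to $\tau_V$ over $V$. Let $\nu_0$ be
the immersion given by Lemma \ref{l-double} for this $\tau$.

The manifold $L^+=L\sm\Int V$ is connected, because the spine of $V$ has
codimension at least 2. By the relative Gromov--Lees theorem, there is an
exact Lagrangian immersion $\nu^+:L^+\to\C^n$ which coincides with the cone
over $\Lambda'$ near $\dd L^+$, and such that $V\cup\nu^+$ and $\nu_0$ induce
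homotopic trivializations of $TL\otimes\C$. Generically $\nu^+$ avoids $Z$,
since $n+(n-3)<2n$. Continue $\nu^+$ by the part of the cone over $\Lambda'$
lying in $U\sm Z$, and perturb the result to be self-transverse. We get a
proper exact Lagrangian immersion $\nu$ to $X$, cylindrical at $-\infty$ over
$\Lambda'$.

Near $Z$ the image of $\nu$ is just the cone. Replace it there by a copy of
$V$, shrunk by the Liouville flow. This gives an immersion of $L$ with the
same double points as $\nu$. It is regularly homotopic to $V\cup\nu^+$, and
thus to $\nu_0$. Therefore $I(\nu)=I(\nu_0)=0$.

By Theorem \ref{t-EM}, we may replace $\nu$ by an embedding that is still
the cone over $\Lambda'$ near $Z$. Now replace this cone near $Z$ by a
sufficiently shrunk copy of $V_0\sm Z$. The result is a proper Lagrangian
embedding $L\sm T\to X$ as in Lemma \ref{l-move}. The class $[dt]$ extends to
$\Omega$ by (a), and to $L$ by the folding map $L\to\Omega$. So Lemma
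\ref{l-move} applies.
\end{proof}

\section{More background material: aspherical manifolds and the word problem}
\subsection{The theorem of Fukaya and Irie}
\begin{thm}[\cite{Fu}, \cite{Ir}; see also \cite{La}]\label{t-FI}
Let $L\subset\C^m$ be a closed connected oriented spin aspherical Lagrangian
submanifold. Then $\pi_1(L)$ has an element of Maslov index 2 whose
centralizer has finite index.
\end{thm}

\begin{coro}\label{c-FI}
Let $L$ be a closed connected oriented spin aspherical manifold such that
every non-trivial conjugacy class in $\pi_1(L)$ is infinite. Then $L$ has no
Lagrangian embedding to an admissible toric variety.
\end{coro}
\begin{proof}
By Delzant's construction, $M_\Delta$ is the reduction of some $\C^m$ by a
subtorus $K\subset(S^1)^m$ acting freely on a level of its moment map. We have
$\pi_1(K)=H_2(M_\Delta;\Z)$. If $L\subset M_\Delta$ is Lagrangian, then its
preimage $\tilde L\subset\C^m$ is a Lagrangian principal $K$-bundle over $L$.
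It is oriented, spin and aspherical.

The element given by Theorem \ref{t-FI} for $\tilde L$ has a finite conjugacy
class, so it projects to $1\in\pi_1(L)$. Thus it is the orbit of a loop
$A\in\pi_1(K)$. The Maslov index of this orbit is twice the sum of the weights
of $A$, which is $2c_1(A)$. Hence $c_1(A)=1$, contrary to admissibility.
\end{proof}

\subsection{The reflection trick}\label{s-Davis}
Let $N$ be a compact connected smooth manifold with
$\dd N=\dd_0N\sqcup\dd_1N$, where $\dd_1N\ne\emptyset$. Choose a smooth flag
triangulation of $\dd_1N$, for example a barycentric subdivision. Let
$F_1,\dots,F_m$ be the cells dual to its vertices. Following Davis
\cite{Da1}, \cite[Chapter 11]{Da2}, put
\[
P=(N\times\Z_2^m)/\sim,
\]
where $(a,e)\sim(a,e')$ if $e$ and $e'$ differ only in coordinates $j$ with
$a\in F_j$. We need the following properties of $P$.
\begin{itemize}
\item It is a compact connected smooth manifold. It contains $N$ and
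retracts onto it. Its boundary consists of $2^m$ copies of $\dd_0N$.
\item If $N$ is aspherical, then so is $P$. Indeed, the covering of $P$ given
by the associated right-angled Coxeter group is an infinite boundary
connected sum of copies of $N$, taken along disks in $\dd_1N$. The presence
of $\dd_0N$ does not affect this argument.
\item If $N$ is parallelizable, then $P$ is stably parallelizable. Indeed,
make $N$ a manifold with corners whose faces are $\dd_0N$ and the $F_j$, and
let $\rho_j\ge0$ be a defining function of $F_j$. Then $P$ is cut out
transversally in $N\times\R^m$ by the equations $u_j^2=\rho_j$.
\end{itemize}

\subsection{A group with unsolvable word problem}
By Collins and Miller \cite{CM}, there is a group $G$ with unsolvable word
problem and a finite presentation whose 2-complex $K_G$ is aspherical. We fix
such a presentation. Note that $G$ is torsion-free.

\section{Words and $n$-dimensional Lagrangians}\label{s-words}
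\subsection{The manifold associated to a word}
Put $d=n-1\ge4$. We first build a $d$-manifold $N_w$.

Let $T'$ be a $(d-2)$-torus, and $\Sigma$ be a 2-torus with standard
generators $a,b\in\pi_1(\Sigma)$. Plumb $T'\times D^2$ and $\Sigma\times D^{d-2}$
at one point. The part of the plumbing outside $T'\times D^2$ is
$\Sigma^\circ\times D^{d-2}$, where $\Sigma^\circ$ is $\Sigma$ with a disk removed.
Attach to this part an orientable 1-handle for each generator of $G$. Then
attach 2-handles along disjoint embedded circles spelling the relators of
$G$ and the word $aw^{-1}$. We choose these circles in the boundary of
$\Sigma^\circ\times D^{d-2}$ with its 1-handles, away from $T'\times D^2$. We
choose the framings so that $w_2=0$. Finally, take the boundary connected sum
with $(S^1)^{d-1}\times[0,1]$ at a point of $(S^1)^{d-1}\times\{1\}$.

The result is $N_w$. Put $\dd_0N_w=(S^1)^{d-1}\times\{0\}$. We have
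\begin{equation}\label{e-wedge}
N_w\simeq\dd_0N_w\vee T'\vee K_w,
\end{equation}
where $K_w$ is the union of $\Sigma$, $K_G$, and a cylinder joining the loop $a$
to the loop $w$. The tangent bundle is trivial over the two tori. It is
trivial over the 2-complex $K_w$ since $w_1=w_2=0$. So $N_w$ is
parallelizable.

Let $P_w$ be obtained from $N_w$ as in subsection \ref{s-Davis}. Consider the
boundary component
\[
C=\dd_0N_w\times S^1\subset P_w\times S^1,
\]
an $(n-1)$-torus. Let $e_1,\dots,e_{n-2}$ be a basis of $\pi_1(\dd_0N_w)$, and
$e_0$ be the class of the last factor. Let
\[
Q=\Sigma^\circ\times(S^1)^{n-2},
\]
for a new copy of $\Sigma^\circ$. The group $\pi_1(\dd Q)$ has the basis
$t_0,t_1,\dots,t_{n-2}$, where $t_0=[\dd\Sigma^\circ]$ and the other elements
come from $(S^1)^{n-2}$. Glue $Q$ to $P_w\times S^1$ along $C$ by the linear map
\begin{equation}\label{e-glue}
e_0=t_0+t_1,\qquad e_1=t_0,\qquad e_j=t_j\quad(j\ge2).
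\end{equation}
Denote the result by $\Omega_w$, and define $L_w$ to be the double of
$\Omega_w$.

A triangulation of $L_w$ can be computed from $w$. Only the last 2-handle of
$N_w$ depends on $w$. It is attached in the PL category along a circle read
off from $w$, as in Markov's construction \cite{Ma}. Of two framings
differing by one twist, at least one gives $w_2=0$, and $w_2$ is computable
from a triangulation. The remaining steps are subdivisions, products, and
gluings along explicit PL maps.

\begin{prop}\label{p-Omega}
The manifold $\Omega_w$ is connected and parallelizable, with
$\dd\Omega_w\ne\emptyset$ and $\chi(\Omega_w)=0$. The torus $T=T'\times S^1$ has
trivial normal bundle and satisfies condition (a) of Theorem \ref{crit}.
If $w=1$ in $G$, it also satisfies condition (b).
\end{prop}
\begin{proof}
We have used only one of the $2^m$ boundary components of $P_w\times S^1$, so
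$\dd\Omega_w\ne\emptyset$. Both pieces of $\Omega_w$ and their intersection
have zero Euler characteristic, and both pieces are stably parallelizable.
By \eqref{e-wedge}, $P_w\times S^1$ retracts onto $C$. So its stable framing can
be corrected to agree on $C$ with that of $Q$. Thus $\Omega_w$ is stably
parallelizable. Being connected with non-empty boundary, it is
parallelizable.

The normal bundle of $T$ is trivial by construction. By \eqref{e-wedge}, there
is a retraction $P_w\times S^1\to T$ which sends $e_1,\dots,e_{n-2}$ to zero.
By \eqref{e-glue}, it kills $t_0$. As $T$ is a torus, it extends over $Q$. This
gives (a).

The meridian of $T'$ is $\dd\Sigma^\circ$, which represents the commutator of
$a$ and $b$. All the 2-handles of $N_w$ are disjoint from $T'$. So the relations
of $G$ and the relation $a=w$ hold in $\pi_1(N_w\sm T')$. If $w=1$ in $G$, then
$a=1$ in this group, and the meridian is contractible.
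\end{proof}

\begin{prop}\label{p-asph}
If $w\ne1$ in $G$, then $L_w$ is aspherical, and every non-trivial conjugacy
class in $\pi_1(L_w)$ is infinite.
\end{prop}
\begin{proof}
Recall Whitehead's theorem that a graph of aspherical spaces with
$\pi_1$-injective attaching maps is aspherical, and that its vertex groups
inject. Since $G$ is torsion-free, $w$ has infinite order, so $K_w$ is
aspherical. Hence so are $N_w$ and $P_w$. The retraction onto $\dd_0N_w$ shows
that all boundary tori of $P_w\times S^1$ are $\pi_1$-injective. So is $\dd Q$
in $Q$. Therefore $L_w$ is aspherical.

The torus $C$ separates $L_w$, and
\[
\pi_1(L_w)=A*_{\pi_1(C)}B,\qquad A=\pi_1(Q)=F\times\Z^{n-2},
\]
where $F$ is free on two generators $a_1,a_2$, and $B\supset\pi_1(P_w\times S^1)$.
Let $\gamma\in\pi_1(L_w)$ have a finite conjugacy class.

We first show that $\gamma\in\pi_1(C)$. Let $\ell$ be the edge of the
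Bass--Serre tree with stabilizer $\pi_1(C)$, and choose $b_0\in B\sm\pi_1(C)$.
For $j=1,2$ the element $a_jb_0$ is hyperbolic. Its axis contains the
consecutive edges
\[
b_0^{-1}a_j^{-1}\ell,\quad b_0^{-1}\ell,\quad\ell,\quad a_j\ell.
\]
Neither $a_1^{-1}a_2$ nor $a_1a_2^{-1}$ lies in $\pi_1(C)$, so the two axes meet
exactly in $b_0^{-1}\ell\cup\ell$. The element $\gamma$ commutes with non-zero
powers of $a_1b_0$ and $a_2b_0$. Thus it preserves both oriented axes, and fixes
$\ell$. So $\gamma\in\pi_1(C)$.

The conjugacy class of $\gamma$ in $F\times\Z^{n-2}$ is finite, so $\gamma$ is a
combination of $t_1,\dots,t_{n-2}$. On the other hand, consider the surjection
$\pi_1(P_w\times S^1)\to\pi_1(N_w)$. By \eqref{e-wedge}, its target is the free
product of $\pi_1(\dd_0N_w)$ and an infinite group. The image of $\gamma$ lies in
the first factor and has a finite conjugacy class, so it is trivial. Thus
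$\gamma$ is a multiple of $e_0=t_0+t_1$. These two conditions force $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{p-Omega}, $\Omega_w$ is parallelizable, so its double $L_w$
is stably parallelizable. Condition (a) and the folding map give
$b_1(L_w)>0$. By Lemma \ref{l-double}, $L_w$ has a Lagrangian immersion with
$I=0$. The Whitney trick makes it regularly homotopic to an embedding, and
Gromov's $h$-principle \cite{EMi} then gives a totally real embedding. This
proves (i).

If $w=1$, then Proposition \ref{p-Omega} and Theorem \ref{crit} give a
Lagrangian embedding of $L_w$ to $\C^n$. After rescaling, it fits in any
Darboux ball. This proves (ii).

Let $w\ne1$, and let $L$ be a closed smooth manifold homotopy equivalent to
$L_w$. Stiefel--Whitney classes of closed manifolds are homotopy invariants,
so $L$ is orientable and spin. Now (iii) follows from Proposition
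\ref{p-asph} and Corollary \ref{c-FI}.
\end{proof}

\begin{rmk}
The dimensions $n=3,4$ are not covered. In dimension 4 a contractible
meridian need not bound an embedded disk in the complement of $T$, and the
proof of Theorem \ref{crit} breaks down at its first step.
\end{rmk}

\begin{que}
Is Lagrangian embeddability of closed 4-manifolds to $\C^4$ decidable?
\end{que}

\begin{que}
Does Corollary \ref{c-main} hold for toric varieties that are not admissible,
such as the blow-up of $\cp^n$ at a point for even $n$?
\end{que}

\end{document}
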